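\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\FR}{\mathcal{FR}}
\newcommand{\GL}{\mathrm{GL}(d,\mathbb R)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Regularity blocks and Baire category]{Regularity blocks and a short proof of the all-or-meager dichotomy for linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi, Pesin, and Sarig proved that a continuous linear cocycle over a minimal homeomorphism either has a meager set of Lyapunov-Perron regular points or is completely regular, meaning that all points are regular and share one Lyapunov spectrum. We derive this dichotomy from the definition of regularity by compactness and linear algebra, without invariant measures or dominated splittings. The method also gives short proofs of their general criterion for meagerness and of their dichotomy for H\"older cocycles over Anosov diffeomorphisms.
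\end{abstract}


\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Along the orbit of a Lyapunov-Perron regular point, a linear cocycle behaves like the powers of a diagonal matrix, up to subexponential errors. By the theorem of Oseledets, every invariant probability measure is carried by the set $\cR$ of such points. Nevertheless $\cR$ is often meager: see \cite{Furman,Tian,CV}. Bochi, Pesin, and Sarig \cite{BPS} showed that over a minimal homeomorphism there is just one way for $\cR$ to be non-meager. The cocycle must be \emph{completely regular}: every point is regular, and the Lyapunov spectrum is constant.

Our purpose is to give a simpler proof of this dichotomy (Theorem~\ref{t.minimal}). The original argument passes to the finest dominated splitting and distinguishes two cases on each of its bundles. One case uses the semi-uniform subadditive ergodic theorem and a dichotomy for Birkhoff averages. The other uses the theorem of Oseledets and a refinement, for minimal maps, of the Bochi--Gourmelon characterization of domination \cite{BG}. The proof below needs none of these results.

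The guiding idea is to run the category argument on closed sets which record an Oseledets basis together with the growth rates. If $\cR$ is non-meager, then one of these sets has interior, and by minimality finitely many of its iterates cover the space. Thus, for each $\varepsilon>0$, every point has a basis in which the cocycle is diagonal up to an error of exponential rate $\varepsilon$. A look at the entries of the transition matrix between two such bases shows that a single basis serves for all $\varepsilon$, and this is regularity. The whole proof consists of Lemma~\ref{l.regular}, Lemma~\ref{l.blocks}, and Section~\ref{ss.proof}.

Section~\ref{s.further}, which is not needed for that proof, treats the other two principal category theorems of \cite{BPS} by the same method. These are the criterion for meagerness in terms of dense stable sets (Theorem~\ref{t.criterion}) and the dichotomy for H\"older cocycles over transitive Anosov diffeomorphisms (Theorem~\ref{t.forward}). We find that the diffeomorphism need only be $C^1$, and that both dichotomies hold for the larger set of forward regular points.

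%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We adopt the definitions of \cite{BPS}, and then restate regularity as a single estimate.

\subsection{Linear cocycles and regular points}

Throughout, $f$ is a homeomorphism of a nonempty compact metric space $X$, and $\cA\colon X\times\Z\to\GL$ is a \emph{continuous linear cocycle} over $f$, that is, a continuous map satisfying
\[
\cA(x,n+k)=\cA(f^kx,n)\,\cA(x,k).
\]
A point $x$ is \emph{(Lyapunov-Perron) regular} if there are numbers $\chi_1>\dots>\chi_s$ and a splitting $\R^d=E_1\oplus\dots\oplus E_s$ into nonzero subspaces such that, as $n\to\pm\infty$,
\begin{itemize}
\item[(R1)] $\frac1n\log\|\cA(x,n)v\|\to\chi_i$, uniformly over unit vectors $v\in E_i$;
\item[(R2)] $\log\measuredangle\big(\cA(x,n)E_I,\cA(x,n)E_J\big)=o(|n|)$ for each partition of $\{1,\dots,s\}$ into nonempty sets $I,J$, where $E_I\coloneqq\bigoplus_{i\in I}E_i$.
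\end{itemize}
Here the angle between two subspaces is the number in $[0,\pi/2]$ given by
\begin{equation}\label{e.angle}
\sin\measuredangle(E,F)=\min\left\{\frac{\|v+w\|}{\|v\|} : v\in E\setminus\{0\},\ w\in F\right\}.
\end{equation}
The \emph{Lyapunov exponents} $\chi_i$ and the \emph{Oseledets spaces} $E_i=E_i(x)$ are determined by $x$, since the nonzero vectors of $E_i$ are exactly those satisfying the two-sided limit in (R1). We write $\cR$ for the set of regular points.

Let $\cD$ be the set of real matrices $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d$. The \emph{spectrum} of $x\in\cR$ is the matrix $\Lambda(x)\in\cD$ in which $\chi_i$ appears $\dim E_i$ times. The cocycle is \emph{completely regular} if $\cR=X$ and $\Lambda(x)$ does not depend on $x$.

\subsection{Comparison with a diagonal cocycle}

For $L\in\GL$, put
\[
\ell(L)\coloneqq\log\max\big\{\|L\|,\|L^{-1}\|\big\}\ge0,
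\]
where the norm is the Euclidean operator norm. The function $\ell$ is continuous, and the sets $\{\ell\le C\}$ are compact. Moreover $\ell(L^{-1})=\ell(L)$ and $\ell(LM)\le\ell(L)+\ell(M)$, and $\ell(e^D)=\|D\|$ for diagonal $D$.

Given $\Lambda\in\cD$, we denote its distinct eigenvalues by $\chi_1>\dots>\chi_s$ and the corresponding eigenspaces, which are mutually orthogonal, by $V_1,\dots,V_s$.

\begin{lemma}\label{l.regular}
A point $x$ is regular with spectrum $\Lambda$ if and only if there exists $B\in\GL$ such that
\begin{equation}\label{e.regular}
\ell\big(\cA(x,n)Be^{-n\Lambda}\big)=o(|n|)\quad\text{as } n\to\pm\infty.
\end{equation}
In this case $E_i(x)=BV_i$.
\end{lemma}

This description of regularity is classical; for one-sided versions see \cite{Adrianova,Kaimanovich}. We include the verification.

\begin{proof}
Given $B$, write $L_n\coloneqq\cA(x,n)Be^{-n\Lambda}$ and $E_i\coloneqq BV_i$. Then
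\begin{equation}\label{e.dictionary}
\cA(x,n)Bu=e^{n\chi_i}L_nu\quad\text{for } u\in V_i,\qquad\text{and so}\qquad \cA(x,n)E_I=L_nV_I.
\end{equation}
If $\ell(L_n)=o(|n|)$, then (R1) follows from \eqref{e.dictionary}. So does (R2), because $V_I\perp V_J$ and \eqref{e.angle} give $\sin\measuredangle(L_nV_I,L_nV_J)\ge e^{-2\ell(L_n)}$.

Conversely, let $x$ be regular with spectrum $\Lambda$, and choose $B$ with $BV_i=E_i(x)$ for all $i$. Decompose $u\in\R^d$ as $\sum u_i$ with $u_i\in V_i$. By (R1), $\|L_nu_i\|=e^{o(|n|)}\|u_i\|$. By (R2) with $I=\{i\}$, \eqref{e.angle}, and the triangle inequality,
\[
e^{-o(|n|)}\max_i\|L_nu_i\|\le\|L_nu\|\le\sum_i\|L_nu_i\|.
\]
The error terms are uniform in $u$, so $\ell(L_n)=o(|n|)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Baire category of the regular set over minimal dynamics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

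\subsection{The all-or-meager dichotomy}

Recall that a set is \emph{meager} if it is a countable union of nowhere dense sets, and that $f$ is \emph{minimal} if all of its orbits are dense.

\begin{theorem}[Bochi--Pesin--Sarig]\label{t.minimal}
Let $\cA$ be a continuous linear cocycle over a minimal homeomorphism $f$ of a compact metric space $X$. If $\cR$ is not meager, then $\cR=X$ and $\cA$ is completely regular. Furthermore, in this case the spaces $E_i(x)$ vary continuously and the convergence in \textup{(R1)} is uniform in $x$.
\end{theorem}

The first assertion is \cite[Theorem~4.10]{BPS}. The second is the minimal case of \cite[Theorem~3.1]{BPS}, and here it comes out of the same estimate. Earlier results over minimal maps include \cite[Theorem~4]{Furman}, for two-dimensional cocycles over a uniquely ergodic base, and \cite[Corollary~VII]{CV}, for the largest exponent.

\subsection{Regularity blocks}

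For $\Lambda\in\cD$ and $\varepsilon,C>0$, the \emph{block} $P(\Lambda,\varepsilon,C)$ is the set of all $x\in X$ for which there exists $B\in\GL$ with
\begin{equation}\label{e.block}
\ell\big(\cA(x,n)Be^{-n\Lambda}\big)\le C+\varepsilon|n|\quad\text{for all } n\in\Z.
\end{equation}
We call such a $B$ a \emph{frame} at $x$ for this block. Taking $n=0$ shows that $\ell(B)\le C$.

Blocks are a variant of Pesin sets (see \cite{BP}), whose points are not required to be regular. Applying a category argument to closed sets defined by uniform estimates is also a familiar device: compare \cite{HPS} and \cite[\S~3]{CV}.

\begin{lemma}\label{l.blocks}
For any homeomorphism $f$, the following statements hold:
\begin{enumerate}
\item\label{i.closed} every block is closed;
\item\label{i.shift} $f^k\big(P(\Lambda,\varepsilon,C)\big)\subset P(\Lambda,\varepsilon,C+\varepsilon|k|)$ for all $k\in\Z$;
\item\label{i.interior} if $\cR$ is not meager, then there exists $\Lambda\in\cD$ such that, for every $\varepsilon>0$, some block $P(\Lambda,\varepsilon,C)$ has nonempty interior.
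\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(x,B)$ satisfying \eqref{e.block} form a closed subset of the compact space $X\times\{\ell\le C\}$. The block is the projection of this set to $X$, which proves~\eqref{i.closed}.

Statement~\eqref{i.shift} follows from the identity
\begin{equation}\label{e.shift}
\cA(f^kx,n)\,\big[\cA(x,k)Be^{-k\Lambda}\big]\,e^{-n\Lambda}=\cA(x,n+k)Be^{-(n+k)\Lambda}.
\end{equation}

Now suppose that $\cR$ is not meager. Then there exists $\Lambda\in\cD$ such that
\[
\cR_\varepsilon\coloneqq\{x\in\cR:\|\Lambda(x)-\Lambda\|<\varepsilon\}
\]
is non-meager for every $\varepsilon>0$. Indeed, otherwise $\cD$ would be covered by open balls with meager preimages under $x\mapsto\Lambda(x)$, hence by countably many of them, and $\cR$ would be meager. If $x\in\cR_\varepsilon$, then Lemma~\ref{l.regular} provides $B$ with
\[
\ell\big(\cA(x,n)Be^{-n\Lambda}\big)\le o(|n|)+\|\Lambda(x)-\Lambda\|\,|n|.
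\]
So the closed sets $P(\Lambda,\varepsilon,C)$, $C=1,2,\dots$, cover $\cR_\varepsilon$, and one of them must have nonempty interior.
\end{proof}

\subsection{Proof of Theorem~\ref{t.minimal}}\label{ss.proof}

Take $\Lambda$ from Lemma~\ref{l.blocks}\eqref{i.interior}. By minimality and compactness, finitely many iterates of any nonempty open set cover $X$. Hence, by Lemma~\ref{l.blocks}\eqref{i.shift}, for every $\varepsilon>0$ there exists $C_\varepsilon$ such that
\[
X=P(\Lambda,\varepsilon,C_\varepsilon).
\]

Choose $\delta>0$ such that distinct eigenvalues of $\Lambda$ differ by more than $2\delta$. Fix $x\in X$ and any frame $B$ at $x$ for $P(\Lambda,\delta,C_\delta)$. Given $\varepsilon\in(0,\delta]$, let $B'$ be a frame at $x$ for $P(\Lambda,\varepsilon,C_\varepsilon)$, and put
\[
L_n\coloneqq\cA(x,n)Be^{-n\Lambda},\qquad L_n'\coloneqq\cA(x,n)B'e^{-n\Lambda},\qquad M\coloneqq(B')^{-1}B.
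\]
Then $e^{n\Lambda}Me^{-n\Lambda}=(L_n')^{-1}L_n$. Looking at the entry $(j,k)$ of this matrix, we get
\[
e^{n(\lambda_j-\lambda_k)}|M_{jk}|\le e^{C_\varepsilon+C_\delta+2\delta|n|}\quad\text{for all } n\in\Z.
\]
Letting $n\to+\infty$ or $n\to-\infty$, we see that $M_{jk}=0$ whenever $\lambda_j\ne\lambda_k$. Thus $M$ commutes with $\Lambda$, so $L_n=L_n'M$ and
\begin{equation}\label{e.final}
\ell(L_n)\le\ell(L_n')+\ell(B')+\ell(B)\le 2C_\varepsilon+C_\delta+\varepsilon|n|.
\end{equation}
Since $L_n$ does not depend on $\varepsilon$, it follows that $\ell(L_n)=o(|n|)$. By Lemma~\ref{l.regular}, $x$ is regular with spectrum $\Lambda$, and $E_i(x)=BV_i$. This proves complete regularity.

The bound \eqref{e.final} is independent of $x$, so by \eqref{e.dictionary} the convergence in (R1) is uniform. Finally, suppose that $x_m\to x$, and let $B_m$ be frames at $x_m$ for $P(\Lambda,\delta,C_\delta)$. They lie in a compact set, and each of their accumulation points is a frame at $x$ for the same block. Therefore $E_i(x_m)=B_mV_i\to E_i(x)$. \qed

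%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further applications of regularity blocks}\label{s.further}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now drop the assumption of minimality. We will need a one-sided version of blocks and one more compactness lemma.

\subsection{Forward regular points}

A point $x$ is \emph{forward regular} if $\R^d$ has a basis $b_1,\dots,b_d$ such that
\[
\lim_{n\to+\infty}\frac1n\log|\det\cA(x,n)|=\sum_{j=1}^d\lambda_j,
\quad\text{where}\quad
\lambda_j\coloneqq\limsup_{n\to+\infty}\frac1n\log\|\cA(x,n)b_j\|.
\]
See \cite{BP} for equivalent definitions. Let $\FR$ be the set of these points. Using the columns of $B$ in \eqref{e.regular} as a basis, we see that $\cR\subset\FR$.

The inequality $\|L^{-1}\|\le\|L\|^{d-1}/|\det L|$ shows that, for any sequence in $\GL$,
\begin{equation}\label{e.Cramer}
\|L_n\|\le e^{o(|n|)}\ \text{ and }\ \log|\det L_n|=o(|n|)\quad\Longrightarrow\quad\ell(L_n)=o(|n|).
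\end{equation}
If $x\in\FR$, order the basis so that $\Lambda\coloneqq\diag(\lambda_1,\dots,\lambda_d)$ belongs to $\cD$, and let $B$ be the matrix with columns $b_j$. By \eqref{e.Cramer}, estimate \eqref{e.regular} holds as $n\to+\infty$.

Define the \emph{forward block} $P^+(\Lambda,\varepsilon,C)$ by imposing \eqref{e.block} only for $n\ge0$. By the preceding observation, \emph{Lemma~\ref{l.blocks} holds for forward blocks, with $k\ge0$ and with $\FR$ in place of $\cR$}. The proof is the same, with $n$ restricted to be nonnegative.

\subsection{A maximum principle}

When a number $c$ has been specified and $v\in\R^d$ is regarded as a vector at the point $x$, we write
\[
v_n\coloneqq e^{-cn}\cA(x,n)v
\]
and call $(v_n)_{n\in\Z}$ the \emph{$c$-orbit} of $v$. The next argument is standard in the theory of cocycles without bounded orbits \cite{SS,Selgrade,Mane}.

\begin{lemma}\label{l.max}
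Let $Y\subset X$ be compact, and suppose that no nonzero vector at a point of $Y$ has a bounded $c$-orbit. Then there exist a neighborhood $U$ of $Y$ and a constant $K$ with the following property. If $f^nx\in U$ for $a\le n\le b$, then every vector $v$ at $x$ satisfies
\begin{equation}\label{e.max}
\max_{a\le n\le b}\|v_n\|\le K\max\{\|v_a\|,\|v_b\|\}.
\end{equation}
\end{lemma}

\begin{proof}
The open sets $\{(x,v)\in X\times S^{d-1}:\|v_j\|>1\}$, $j\in\Z$, cover $Y\times S^{d-1}$. By compactness, there are $N$ and a neighborhood $U$ of $Y$ such that the sets with $|j|\le N$ cover $U\times S^{d-1}$. Hence, for $v\ne0$, the maximum on the left of \eqref{e.max} can only be attained within distance $N$ of $a$ or $b$. So we may take $K$ to be the maximum of $e^{-cj}\|\cA(x,j)\|$ over $x\in X$ and $|j|\le N$.
\end{proof}

\subsection{Dense stable sets and generic irregularity}

For a nonempty set $Y\subset X$, let $W^{\mathrm s}(Y)$ be the set of $x$ such that $\dist(f^nx,Y)\to0$ as $n\to+\infty$.

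\begin{theorem}[{\cite[Theorem~4.3]{BPS}}]\label{t.criterion}
Let $X_1,X_2\subset X$ be compact invariant sets such that $W^{\mathrm s}(X_1)$ and $W^{\mathrm s}(X_2)$ are dense. Suppose that the restrictions $\cA|X_1$ and $\cA|X_2$ are completely regular, with different spectra. Then $\FR$, and therefore $\cR$, is meager.
\end{theorem}

The proof in \cite{BPS} goes through uniformity of completely regular cocycles, invariant cone fields, and exterior powers. We replace these by a dimension count.

\begin{lemma}\label{l.stable}
Let $Y$ be a compact invariant set such that $\cA|Y$ is completely regular with spectrum $\Lambda'$. If $W^{\mathrm s}(Y)$ meets $P^+(\Lambda,\varepsilon,C)$, then $\|\Lambda-\Lambda'\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $x$ be a point of the intersection, with frame $B$. Suppose that $|\lambda_j-\lambda_j'|>\varepsilon$ for some $j$. Choose $c$ strictly between $\lambda_j$ and $\lambda_j'$ such that $|c-\lambda_j|>\varepsilon$ and $c$ is not an eigenvalue of $\Lambda'$.

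For $y\in Y$, let $E^<(y)$ and $E^>(y)$ be the sums of the Oseledets spaces with exponents below and above $c$, respectively. By Lemma~\ref{l.regular}, a vector at $y$ whose $c$-orbit is bounded for $n\ge0$ lies in $E^<(y)$, and one whose $c$-orbit is bounded for $n\le0$ lies in $E^>(y)$. In particular, Lemma~\ref{l.max} applies and provides $U$ and $K$. Fix $a\ge0$ such that $f^nx\in U$ for all $n\ge a$.

Assume first that $\lambda_j+\varepsilon<c<\lambda_j'$. Let $F$ be the span of the columns $j,\dots,d$ of $B$. For $v=Bu\in F$ we have $\|v_n\|\le e^{C+(\lambda_j+\varepsilon-c)n}\|u\|\to0$ as $n\to+\infty$. Applying \eqref{e.max} on $[n,b]$ and letting $b\to\infty$, we get
\[
\|v_{n+m}\|\le K\|v_n\|\quad\text{for all } v\in F,\ n\ge a,\ m\ge0.
\]
Let $(y,F')$ be an accumulation point of $(f^nx,\cA(x,n)F)$ as $n\to+\infty$, in the product of $X$ and the Grassmannian. Then $y\in Y$, and the inequality passes to the limit and gives $F'\subset E^<(y)$. This is impossible, since $\dim F'=d-j+1$ and $\dim E^<(y)\le d-j$.

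Now assume that $\lambda_j'<c<\lambda_j-\varepsilon$. Let $F$ be the span of the columns $1,\dots,j$ of $B$. For $v=Bu\in F$ and $n\ge0$ we have $\|v_n\|\ge e^{-C+(\lambda_j-\varepsilon-c)n}\|u\|$. So, once $n$ is large, $\|v_a\|\le\|v_n\|$ for all $v\in F$, and \eqref{e.max} gives
\[
\|v_{n-m}\|\le K\|v_n\|\quad\text{for all } v\in F,\ 0\le m\le n-a.
\]
This time an accumulation point satisfies $F'\subset E^>(y)$. Again this is impossible, since $\dim F'=j$ and $\dim E^>(y)\le j-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
Suppose that $\FR$ is not meager. By the forward version of Lemma~\ref{l.blocks}, for every $\varepsilon>0$ some block $P^+(\Lambda,\varepsilon,C)$ has nonempty interior, and so meets both stable sets. By Lemma~\ref{l.stable}, the spectra of $\cA|X_1$ and $\cA|X_2$ are within $2\varepsilon$ of each other. Hence they coincide, a contradiction.
\end{proof}

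\subsection{All-or-meager results for forward regular points}

\begin{theorem}\label{t.forward}
Assume that one of the following conditions holds:
\begin{enumerate}
\item\label{i.min} $f$ is minimal;
\item\label{i.Anosov} $f$ is a transitive $C^1$ Anosov diffeomorphism of a compact manifold, and $\cA(\cdot,1)$ is H\"older continuous.
\end{enumerate}
Then either $\FR$ is meager or $\cA$ is completely regular.
\end{theorem}

Since $\cR\subset\FR$, case~\eqref{i.Anosov} contains \cite[Theorem~4.8]{BPS}. That result is deduced there, for $f$ of class $C^{1+\delta}$, from a structure theorem for cocycles with constant periodic data which relies on \cite{DG,KS}. We neither use nor reprove the structure theorem. Comparing a H\"older cocycle along exponentially close orbit segments, as we do below, is a standard technique, used also in \cite{DG}.

Case~\eqref{i.min} bears on a question of Johnson and Zampogni \cite{JZ}: over a minimal base, does the existence of all forward limits $\lim\frac1n\log\|\cA(x,n)v\|$ force complete regularity? It does not settle the question, because the existence of these limits at a point is weaker than forward regularity.

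The proof rests on the fact that complete regularity can be tested at three times.

\begin{lemma}\label{l.three}
Given $\Lambda\in\cD$ and $n\ge1$, let
\[
\rho_n\coloneqq\sup_{x\in X}\ \inf_{B\in\GL}\ \max_{j\in\{-n,0,n\}}\ \ell\big(\cA(x,j)Be^{-j\Lambda}\big).
\]
If $\rho_n=o(n)$, then $\cA$ is completely regular with spectrum $\Lambda$.
\end{lemma}

\begin{proof}
For each $x$, choose $B_n=B_n(x)$ for which the maximum is at most $r_n\coloneqq\rho_n+1$. For any $c$ and any $u\ne0$, the $c$-orbit of $v=B_nu$ satisfies
\begin{equation}\label{e.three}
e^{-2r_n}\frac{\|e^{\pm n(\Lambda-c)}u\|}{\|u\|}\le\frac{\|v_{\pm n}\|}{\|v\|}\le e^{2r_n}\frac{\|e^{\pm n(\Lambda-c)}u\|}{\|u\|}.
\end{equation}
If $c$ is at distance $\gamma>0$ from the set of eigenvalues of $\Lambda$, then
\[
\|e^{n(\Lambda-c)}u\|^2+\|e^{-n(\Lambda-c)}u\|^2\ge e^{2\gamma n}\|u\|^2.
\]
So, by \eqref{e.three}, no nonzero vector has a bounded $c$-orbit, and Lemma~\ref{l.max} applies to every such $c$ with $Y=X$.

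Fix $x$. Along a subsequence, each $B_nV_i$ converges to a subspace $E_i$. Let $\varepsilon>0$ be small, and take $c=\chi_i+\varepsilon$. For large $n$ and all $v\in B_nV_i$, \eqref{e.three} gives $\|v_n\|\le\|v\|$, and then \eqref{e.max} gives $\|v_m\|\le K\|v\|$ for $0\le m\le n$. The same argument applies on $[-n,0]$ with $c=\chi_i-\varepsilon$. Passing to the limit, we find $K_\varepsilon$ such that
\begin{equation}\label{e.upper}
\|\cA(x,m)v\|\le K_\varepsilon\, e^{\chi_im+\varepsilon|m|}\|v\|\quad\text{for all } v\in E_i,\ m\in\Z.
\end{equation}
Consequently a vector in $E_i\cap(E_{i+1}+\dots+E_s)$ has a bounded $c$-orbit for $\chi_{i+1}<c<\chi_i$, and so it vanishes. The spaces $E_i$ are thus independent, and there exists $B\in\GL$ with $BV_i=E_i$ for all $i$.

Let $L_m\coloneqq\cA(x,m)Be^{-m\Lambda}$. By \eqref{e.upper}, $\|L_m\|\le e^{o(|m|)}$. Since $\big|\log|\det L|\big|\le d\,\ell(L)$ for every $L$, the choice of $B_{|m|}$ gives
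\[
\big|\log|\det\cA(x,m)|-m\tr\Lambda\big|\le 2d\,r_{|m|},
\]
so $\log|\det L_m|=o(|m|)$. By \eqref{e.Cramer} and Lemma~\ref{l.regular}, $x$ is regular with spectrum~$\Lambda$.
\end{proof}

In case~\eqref{i.Anosov} we use two standard facts about $f$. First, by transitivity there is a dense forward orbit; all of its tails are dense, as $X$ has no isolated points. Second, $f$ has local product structure (see \cite[Chapter~3]{Bowen}): there exist $\delta,\theta,H>0$ such that, whenever $\dist(y,z)<\delta$, some point $w$ satisfies
\begin{equation}\label{e.product}
\dist(f^{-i}w,f^{-i}y)\le He^{-\theta i}\quad\text{and}\quad\dist(f^iw,f^iz)\le He^{-\theta i}\quad\text{for all } i\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.forward}]
Suppose that $\FR$ is not meager, and take $\Lambda$ from the forward version of Lemma~\ref{l.blocks}. By Lemma~\ref{l.three}, it suffices to show that $\rho_n=o(n)$.

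Fix $\varepsilon>0$ and a nonempty open set $G\subset P^+(\Lambda,\varepsilon,C)$. For an integer $N$ to be chosen, put $G_N\coloneqq\bigcup_{k=0}^Nf^k(G)$ and $C'\coloneqq C+\varepsilon N$, so that $G_N\subset P^+(\Lambda,\varepsilon,C')$. By \eqref{e.shift}, for all $w\in G_N$ and $m\ge n\ge1$ there exists $B$ such that
\begin{equation}\label{e.window}
\ell\big(\cA(f^mw,j)Be^{-j\Lambda}\big)\le C'+\varepsilon(m+n)\quad\text{for } |j|\le n.
\end{equation}

In case~\eqref{i.min}, finitely many iterates of $G$ cover $X$. Applying a power of $f$, we see that $G_N=X$ for some $N$. Taking $m=n$ in \eqref{e.window} gives $\rho_n\le C'+2\varepsilon n$. As $\varepsilon$ is arbitrary, $\rho_n=o(n)$.

In case~\eqref{i.Anosov}, take $p\in G$ with a dense forward orbit. Choose $k_0\ge0$ such that $G$ contains the closed ball of radius $He^{-\theta k_0}$ about $p$. Then choose $N$ such that every $z\in X$ satisfies $\dist(f^kp,z)<\delta$ for some $k\in[k_0,N]$. The point $w$ given by \eqref{e.product} for $y=f^kp$ has $f^{-k}w\in G$. Thus, for every $z\in X$ there exists $w\in G_N$ with $\dist(f^iw,f^iz)\le He^{-\theta i}$ for all $i\ge0$.

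Let $\alpha$ be a H\"older exponent for $\cA(\cdot,1)$, and hence for $\cA(\cdot,1)^{-1}$. Put $\beta\coloneqq\max_x\ell(\cA(x,1))$ and fix an integer $\kappa>2\beta/(\alpha\theta)$. Given $x\in X$ and $n\ge1$, let $m\coloneqq(\kappa+1)n$, let $w\in G_N$ correspond to $z=f^{-m}x$, and set $x'\coloneqq f^mw$. Then
\[
\dist(f^ix',f^ix)\le He^{-\theta\kappa n}\quad\text{for } |i|\le n.
\]
For $|j|\le n$, the matrices $\cA(x,j)$ and $\cA(x',j)$ are products of at most $n$ factors of norm at most $e^\beta$. Corresponding factors differ by at most $H'e^{-\alpha\theta\kappa n}$, where $H'$ depends only on $f$ and $\cA$. Replacing the factors one at a time, and using $\|\cA(x',j)^{-1}\|\le e^{\beta n}$, we obtain
\[
\big\|\cA(x,j)\cA(x',j)^{-1}-\mathrm{Id}\big\|\le H'n\,e^{(2\beta-\alpha\theta\kappa)n}.
\]
The right side tends to zero. So for large $n$, independently of $x$, we have $\ell\big(\cA(x,j)\cA(x',j)^{-1}\big)\le1$ for $|j|\le n$. Together with \eqref{e.window}, this gives
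\[
\rho_n\le 1+C'+(\kappa+2)\varepsilon n.
\]
Since $\varepsilon$ is arbitrary and $\kappa$ does not depend on it, $\rho_n=o(n)$.
\end{proof}

\subsection{Cocycles on vector bundles}

As in \cite{BPS}, the theorems also hold for automorphisms of a vector bundle over $X$ with a continuous Euclidean metric. A frame at $x$ is then an isomorphism $B$ from $\R^d$ onto the fiber over $x$. The quantities $\ell$ and $|\det|$ make sense for isomorphisms between Euclidean spaces, and the pairs $(x,B)$ with $\ell(B)\le C$ form a compact set, so the proofs carry over. In Theorem~\ref{t.forward}\eqref{i.Anosov} the bundle and its metric are taken H\"older, and nearby fibers are compared in H\"older orthonormal trivializations.

\end{document}
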